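\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{remark}
\newtheorem{para}{\bf}[section]
\theoremstyle{plain}
\newtheorem{thm}[para]{Theorem}
\newtheorem{prop}[para]{Proposition}
\newtheorem{lem}[para]{Lemma}
\newtheorem{cor}[para]{Corollary}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\bbL}{{\mathbb L}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbV}{{\mathbb V}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\fro}{{\mathfrak o}}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\sub}{\subset}
\newcommand{\wed}{{\textstyle\bigwedge}}
\newcommand{\Fsq}{F^{\rm sq}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}

\begin{document}

\begin{center}\Large
{\bf Connected components of the Lubin-Tate tower over subvarieties of the period space}
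\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small {\bf Abstract.} Let $M_m$ be the Lubin-Tate space of height $n$ and level $m$ for a local field $F$ of any characteristic, and let $f$ be a morphism from a connected analytic space $Z$ to the period space $\bbP^{n-1}$. We give a necessary and sufficient condition for the determinant to separate the geometrically connected components of $Z\times_{\bbP^{n-1}}M_m$. It holds for every connected algebraic subvariety which lies in no hyperplane; the case $Z=\bbP^{n-1}$ is a theorem of Strauch. For any non-constant $f$ the monodromy group is open in an explicit group which depends only on the linear span of $f(Z)$, and equals that group if $Z$ is algebraic. Symplectic and non-reductive groups do occur.}

\bigskip

\tableofcontents

\section{Introduction}

Fix a non-Archimedean local field $F$, with valuation ring $\fro$ and prime element $\varpi$, and an integer $n\ge2$. Let $M_m$ be the generic fibre of Drinfeld's space of deformations with level-$m$-structure of the one-dimensional formal $\fro$-module of height $n$, cf.\ \cite{D}. We consider it over a complete algebraically closed field $C$. The space $M_0$ is an open polydisc of dimension $n-1$. Strauch proved in \cite{St} that
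$$\pi_0(M_m)\simeq(\fro/\varpi^m)^\times,$$
with $GL_n(\fro)$ acting through the determinant.

Gross and Hopkins constructed an \'etale surjection $M_0\to\bbP=\bbP^{n-1}$, the period morphism, cf.\ \cite{HG}. It is equivariant for the units of the division algebra $D$ of invariant $1/n$. The rational Tate module descends to a local system on $\bbP$, and the description of $\pi_0(M_m)$ amounts to saying that its monodromy group is $SL_n(F)$. For $F=\mathbb Q_p$ this goes back to de Jong \cite{dJ}. The result has been extended to unramified Rapoport-Zink spaces by Chen \cite{Ch}, and to Hodge-Newton irreducible local Shimura varieties and spaces of $p$-adic shtukas in \cite{G}, \cite{GL}, \cite{GLX}. These papers vary the group, and always take the whole period domain as the base.

Here we keep the tower and vary the base. Let $Z$ be any connected analytic space over $C$, let $f:Z\to\bbP$ be a morphism, and put $Z_m=Z\times_\bbP M_m$. We prove (Thm.\ \ref{criterion}) that
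$$\pi_0(Z_m)\longrightarrow\pi_0(M_m)\simeq(\fro/\varpi^m)^\times$$
{\it is bijective for all $m$ if and only if no $D^\times$-translate of $f$ lifts to $M_0$ and $f(Z)$ lies in no exceptional subspace. Otherwise $Z_0$ has infinitely many components.} The exceptional subspaces, defined in \ref{exceptional}, are proper linear subspaces of three kinds: certain hyperplanes, the eigenspaces of non-central elements of $D$, and, for even $n\ge4$, certain lines. In particular, Strauch's theorem remains true over every connected algebraic curve which spans $\bbP$.

We also treat the cases in which the criterion fails. To a linear subspace $\La\sub\bbP$ of positive dimension we attach a closed subgroup $G_\La\sub SL_n(F)$ of the form
$$M_{s\times r}(E)\rtimes SL_r(E)\qquad\mbox{or}\qquad M_{s\times r}(E)\rtimes Sp_r(E),$$
where $E/F$ is a finite extension, $r\ge2$ and $s\ge0$. {\it If $f(Z)$ spans $\La$, then the monodromy group of $Z$ is open in $G_\La$. It equals $G_\La$ if all bounded analytic functions on $Z$ are constant, for example if $Z$ is algebraic or proper} (Thms.\ \ref{open} and \ref{equal}). This determines $\pi_0(Z_m)$ for all algebraic $Z$. For general $Z$ openness is best possible, since every compact open subgroup of $G_\La$ occurs.

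The closest earlier results known to us are the following. For a single one-dimensional formal group over a $p$-adic field, the Galois image is open in the centralizer of the endomorphisms, by Serre and Sen \cite{Se}, \cite{Sen}. Breuer and Pink \cite{BP} prove an open image theorem for the geometric monodromy of algebraic families of Drinfeld modules. Howe and Klevdal \cite{HK} study transcendence properties of subvarieties of local Shimura varieties which are defined over a discretely valued field. Our $Z$ need not be defined over such a field, and then the endomorphisms no longer control the monodromy. For even $n\ge 4$, for instance, there are lines in $\bbP$ with monodromy group $Sp_n(F)$, cf.\ \ref{examples}. We make no claim about other local Shimura varieties.

The proof runs as follows. All Tate modules are subspaces of the sections of one vector bundle on the Fargues-Fontaine curve. In section 3 we show that the tensors fixed by monodromy are those common to all Tate modules of the family. The model for this is the theorem of the fixed part in Hodge theory, as used in \cite{A}. It follows that the Lie algebra of the algebraic monodromy group contains an operator of rank one, which plays the part of the Hodge-Tate cocharacter in \cite{Se}. In section 4 we deduce the list of possible groups. We then pass from Zariski density to openness by a theorem of Pink \cite{P}, as is customary for Drinfeld modules. Characteristic two needs an extra argument at two places. Section 5 contains the results on connected components.

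\medskip

{\bf Notation.} The residue field of $F$ has $q$ elements and characteristic $p$. We write $K_m$ for the kernel of $GL_n(\fro)\to GL_n(\fro/\varpi^m)$. The field $C$ is any complete algebraically closed extension of $\hat F^{nr}$. An analytic space is a reduced Hausdorff strictly $C$-analytic space; we also view it as a rigid or an adic space. Points are $C$-valued, and connected spaces are non-empty. Exterior powers are embedded in tensor powers by antisymmetrization. If $F$ has characteristic two, $\Fsq$ is its subfield of squares.

\section{Preliminaries}

Paragraphs \ref{curve} to \ref{monodromy} collect known facts.

\begin{para}\label{curve}
Let $X=X_F$ be the Fargues-Fontaine curve attached to $F$ and $C^\flat$, cf.\ \cite{FF}, ch.\ 6 and 8, and \cite{FS}, ch.\ II. It is a regular connected noetherian scheme of dimension one with $H^0(X,\cO)=F$. Its closed points have degree one and algebraically closed residue fields. There is a distinguished point $\infty$ with residue field $C$. Let $B^+$ be the completed local ring at $\infty$, and $\xi$ a uniformizer. If $E/F$ is finite, then $X_E=X\otimes_FE$.

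Every vector bundle on $X$ is a direct sum of the stable bundles $\cO(d/h)$, of degree $d$ and rank $h$, and $\Hom(\cO(\lambda),\cO)=0$ if and only if $\lambda>0$. So a bundle $\cE$ of degree one is stable if and only if $\Hom(\cE,\cO)=0$. In that case every proper subsheaf of $\cE$ has degree $\le0$. Consequently every subsheaf of degree $0$ is semistable, hence trivial.
\end{para}

\begin{para}\label{period}
Let $\cE=\cO(1/n)$. Then $D=\End(\cE)$ is a central division algebra over $F$. Let $\bbP=\bbP(\cE)$ be the space of hyperplanes ${\rm Fil}_z$ in the fibre $\cE|_\infty$. For $z\in\bbP$ put
$$\cV_z=\ker\bigl(\cE\to\cE|_\infty/{\rm Fil}_z\bigr),\qquad V_z=H^0(X,\cV_z).$$
As $\cV_z$ has degree $0$, we have $\cV_z=V_z\otimes_F\cO$. Thus each $V_z$ is an $F$-form of the generic fibre $N$ of $\cE$, and distinct points give distinct forms. Intersections over varying $z$ will be taken in $N$ and its tensor spaces. The same construction on the relative curves $X_P$, for perfectoid spaces $P$ over $\bbP$, gives a subsheaf $\cV$ of $\cE$, whose sections form an $F$-local system $\bbV$ on $\bbP$, cf.\ \cite{FS}, Cor.\ II.2.20.

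For a compact open subgroup $K\sub GL_n(F)$ let $\bbP_K\to\bbP$ be the space of bases of $\bbV$ modulo $K$. This is the Lubin-Tate tower. More precisely, $\bbP_{K_m}$ is a disjoint union of copies of $M_m$, indexed by $\bbZ$. The groups $GL_n(F)$ and $D^\times$ shift the index, up to sign, by the valuation of the determinant and of the reduced norm. On the copy of index $0$, which we identify with $M_m$, the projection to $\bbP$ is the period morphism, and $\bbV$ pulls back to the rational Tate module of the universal deformation. We refer to \cite{HG}, sec.\ 23, \cite{SW1}, sec.\ 6, \cite{SW2}, lect.\ 23 and 24, and, for equal characteristic, to \cite{W}, sec.\ 2, and \cite{HV}.
\end{para}

\begin{para}\label{monodromy}
From now on $Z$ is a connected analytic space with a base point $z_0$, and $f:Z\to\bbP$ is a morphism. We write $V_z$ for $V_{f(z)}$, and $V=V_{z_0}$. The maps $\bbP_K\to\bbP$ are \'etale coverings in the sense of de Jong, and his fundamental group of $Z$ acts on $V$, cf.\ \cite{dJ}, Thms.\ 2.10 and 4.2, and \cite{HV}. The {\it monodromy group} $\Ga\sub GL(V)$ is the closure of its image. In a tensor space of $V$, the $\Ga$-stable subspaces correspond to local subsystems over $Z$, and the $\Ga$-fixed vectors to global sections. After choosing a basis of $V$ one has
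\begin{equation}\label{cosets}
\pi_0(Z\times_\bbP\bbP_K)=\Ga\backslash GL_n(F)/K .
\end{equation}
The component belonging to the unit element surjects onto $Z$ and has monodromy group $\Ga\cap K$. So we can replace $\Ga$ by arbitrarily small compact open subgroups without changing $f(Z)$. We call this {\it shrinking} $\Ga$.
\end{para}

The next lemma will let us apply results on $(F,\cE,f)$ to other bundles and other base fields.

\begin{lem}\label{change}
(i) A non-zero map $\cE\to\cE'$ of stable bundles of degree one is surjective, with trivial kernel $U\otimes\cO$. It identifies $\bbP(\cE')$ with the linear subspace $\{z\mid U\sub V_z\}$ of $\bbP(\cE)$, and there $\bbV'=\bbV/U$.

(ii) For a proper subspace $W\sub V_z$, the quotient $\cE/(W\otimes\cO)$ is a stable bundle of degree one. The line $\ker(V_z\otimes_FC\to\cE|_\infty)$ is not contained in $W\otimes_FC$.

(iii) Let $E/F$ be a finite extension, possibly inseparable, with an $F$-embedding $\iota:E\to C$, and let $\rho:X_E\to X$ be the projection. The bundles on $X$ with an action of $E$ are the direct images $\rho_*\cF$ of bundles on $X_E$. The bundle $\cF$ is stable of degree one if and only if $\rho_*\cF$ is. In this case $\bbP(\cF)$ is the linear subspace of $\bbP(\rho_*\cF)$ where $E$ acts on the quotient line through $\iota$, and the two local systems agree on it.
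\end{lem}

\begin{proof}
(i) The image is a non-zero quotient of $\cE$. So it has positive degree and equals $\cE'$. The kernel has degree $0$, hence is trivial. For $z\in\bbP(\cE')$ the sheaf $\cV_z$ is the preimage of $\cV'_z$.

(ii) The saturation of $W\otimes\cO$ in $\cE$ has degree $\le0$, so $W\otimes\cO$ is a subbundle. In particular $W\otimes C$ injects into $\cE|_\infty$. The quotient has degree one and no non-zero map to $\cO$.

(iii) Torsion-free coherent sheaves on $X_E$ are locally free. The functor $\rho_*$ preserves degrees, because $\rho_*\cO$ is trivial and lengths of torsion sheaves are preserved. Moreover $\Hom(\rho_*\cF,\cO_X)\simeq\Hom(\cF,\cO_{X_E})$, because $\Hom_F(E,F)\simeq E$. Finally, for a point of $\bbP(\cF)$ with values in a perfectoid space, the associated subsheaf of $\rho_*\cF$ is the direct image of the associated subsheaf of $\cF$.
\end{proof}

We fix a generator $e$ of the kernel of $V\otimes_FC\to\cE|_\infty$.

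\begin{para}\label{exceptional}
For $s\in H^0(X,\cE)$ and $\omega\in H^0(X,\wed^2\cE)$ we have
\begin{equation}\label{linear}
s\in V_z\iff s(\infty)\in{\rm Fil}_z,\qquad
\omega\in\wed^2V_z\iff\omega(\infty)\in\wed^2{\rm Fil}_z .
\end{equation}
The second equivalence holds because $\wed^2\cV_z$ contains $(\wed^2\cE)(-\infty)$. Its right side says that ${\rm Fil}_z$ contains the image of $\omega(\infty):(\cE|_\infty)^*\to\cE|_\infty$. So both conditions cut out linear subspaces of $\bbP$. The following subspaces are called {\it exceptional}.

\smallskip

(a) The set $\{z\mid s\in V_z\}$, for a section $s\ne0$. It is a hyperplane: if $s(\infty)$ were zero, $\cE$ would contain a line bundle of degree one.

(b) A connected component of the fixed locus of an element $d\in D\setminus F$. Since $\cE|_\infty$ is free over $F(d)\otimes_FC$, the element $d$ does not act on it by a scalar. So the fixed locus is a finite disjoint union of proper linear subspaces.

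(c) For even $n\ge4$, the set $\La_\omega=\{z\mid\omega\in\wed^2V_z\}$, where $\omega$ is a non-degenerate element of $\wed^2V_{z_1}$ for some $z_1$. It is a line. Indeed, $\omega:\cE^*\to\cE$ is injective, with cokernel of length $2$ for reasons of degree. So the rank of $\omega(\infty)$ is at least $n-2$. It is even and less than $n$, hence equal to $n-2$.
\end{para}

\section{The monodromy action on tensors of the Tate module}

\begin{lem}\label{locus}
For $\tau\in H^0(X,\cE^{\otimes k})$ put $Y_\tau=\{z\in\bbP\mid\tau\in V_z^{\otimes k}\}$.

(i) $Y_\tau$ is Zariski closed.

(ii) Let $\Sigma\sub\bigcup_kV^{\otimes k}$, and suppose that $f(z_0)$ is not an isolated point of $\bigcap_{\tau\in\Sigma}Y_\tau$. Then some $\theta\in\mathfrak{gl}(V\otimes_FC)$ with image $Ce$ annihilates all $\tau\in\Sigma$.

(iii) If $f(Z)\sub Y_\tau$, then $\tau$ is a global section of $\bbV^{\otimes k}$ over $Z$.
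\end{lem}

\begin{proof}
Let $L_z$ be the completion of $\cV_z$ at $\infty$. Then $z\in Y_\tau$ if and only if $\tau\in L_z^{\otimes k}$. Choose a coefficient field, so that $B^+=C[[\xi]]$ as an abstract ring. Given $z_1\in\bbP$, take a basis $e_1,\dots,e_n$ of $L_{z_1}$ such that $\xi^{-1}e_1,e_2,\dots,e_n$ is a basis of the completion of $\cE$. For $a=(a_2,\dots,a_n)\in C^{n-1}$ define $\theta_a$ by $e_1\mapsto0$ and $e_i\mapsto a_ie_1$ for $i\ge 2$. The lattices $(1+\xi^{-1}\theta_a)L_{z_1}$ are the $L_z$ for $z$ in an affine chart with origin $z_1$ and coordinates $a$. In this chart $Y_\tau$ is defined by the vanishing of the polar part of
$$(1-\xi^{-1}\theta_a)^{\otimes k}\,\tau .$$
Its coefficients are polynomials in $a$, which proves (i).

For (ii) take $z_1=f(z_0)$, so that $L_{z_1}=V\otimes_FB^+$ and $e_1$ reduces to a multiple of $e$. The polar part has no constant term in $a$. Its linear term is $-\xi^{-1}\bar\theta_a\cdot\tau$, where $\bar\theta_a\in\mathfrak{gl}(V\otimes C)$ is the reduction of $\theta_a$. The scheme defined by these equations, for all $\tau\in\Sigma$, has a non-zero tangent vector $a$ at the origin. Take $\theta=\bar\theta_a$.

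(iii) For a perfectoid space $P$ over $Z$, filter $\cE^{\otimes k}$ on $X_P$ by the sheaves $\cV^{\otimes i}\otimes\cE^{\otimes(k-i)}$. The successive quotients are vector bundles on the divisor $P\sub X_P$, compatibly with base change. Suppose that $\tau$ lies in the $i$-th step for all $P$. The locus where its image in the next quotient does not vanish descends to an open subset of the adic space $Z$. This subset has no $C$-valued point, so it is empty. As a function on a perfectoid space which vanishes at all points is zero, $\tau$ lies in the next step. By induction it lies in $\cV^{\otimes k}$.
\end{proof}

\begin{prop}\label{local}
Let $Z$ be a closed polydisc and let $\bbL\sub\bbV^{\otimes k}$ be a local subsystem of rank one over $Z$. Then the line $\bbL_z\sub H^0(X,\cE^{\otimes k})$ is independent of $z$ on some non-empty open subset of $Z$.
\end{prop}

\begin{proof}
Let $\cL_z$ be the saturation of $\bbL_z\otimes\cO$ in $\cE^{\otimes k}$. As $\bbL_z\otimes\cO$ is a subbundle away from $\infty$ and has degree $0$, it equals $\cL_z(-\deg(\cL_z)\cdot\infty)$. So it suffices to show that $\cL_z$ is independent of $z$. We may replace $Z$ by a smaller polydisc at any time.

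\smallskip

{\it Characteristic zero.} The completion of the relative curve along $\infty$ is the period sheaf $\mathbb B^+_{dR}$ of \cite{Sch}, sec.\ 6. In a basis of the completion of $\cE^{\otimes k}$, a pro-\'etale local generator of $\bbL$ has coordinates $s_i\in\mathbb B^+_{dR}$, well defined up to a common unit. Let $\xi^j$ be the largest power of $\xi$ which divides all of them. One of the $\xi^{-j}s_i$, say the first, is non-zero modulo $\xi$. It is therefore a unit over a non-empty open subset of $Z$. This subset contains an open affinoid
$$Z'\simeq{\rm Sp}\,C\langle y_1^{\pm1},\dots,y_d^{\pm1}\rangle ,$$
and the ratios $s_i/s_1$ lie in $H^0(Z',\mathbb B^+_{dR})$.

This ring is $B^+$. Indeed, on the perfectoid covering obtained by extracting all $p$-power roots of the $y_i$, a section has a unique expansion $\sum c_a[y^\flat]^a$, with $a\in\bbZ[1/p]^d$ and $c_a\in B^+$, convergent modulo each power of $\xi$. The generators of the covering group multiply $c_a$ by the $[\varepsilon]^{a_i}$, where $\varepsilon$ is a compatible system of primitive $p$-power roots of unity. As $B^+$ is a domain and $[\varepsilon]^{a_i}\ne1$ for $a_i\ne0$, an invariant section is constant. So the ratios $s_i/s_1$, and with them $\cL_z$, are constant on $Z'$.

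\smallskip

{\it Characteristic $p$.} Write $F=\mathbb F_q((t))$ and let $\zeta$ be the image of $t$ in $C$. For a Laurent series $h$ in $t$, let $h^{(j)}$ be obtained by raising all coefficients to the power $q^j$. The analytic curve is the quotient of the punctured disc $0<|t|<1$ over $C$ by this Frobenius. We may assume that $f$ lifts to $M_0$. The deformation over $A=\cO(Z)$ is then the additive group with
$$[t](x)=\zeta x+u_1x^q+\dots+u_{n-1}x^{q^{n-1}}+x^{q^n},\qquad u_i\in A,\quad\|u_i\|<1 .$$
To an element $(x_1,x_2,\dots)$ of the Tate module attach Anderson's generating function $g=\sum_{i\ge0}x_{i+1}t^i$ and the column $\vec g=(g,g^{(1)},\dots,g^{(n-1)})$. Then $\vec g^{\,(1)}=\Phi\vec g$, where $\Phi$ is the companion matrix with last row $(t-\zeta,-u_1,\dots,-u_{n-1})$. Let $\Phi_0$ be the companion matrix with last row $(t,0,\dots,0)$, so that $\Phi_0^n=t$. The sections of $\cE$ are the columns with $\vec s^{\,(1)}=\Phi_0\vec s$, and the identification of \ref{period} sends $(x_i)$ to
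$$\vec s=\lim_j\Phi_0^{-j}\vec g^{\,(j)}=\Pi\vec g,\qquad\Pi=\lim_j\Phi_0^{-j}\Phi^{(j-1)}\cdots\Phi^{(1)}\Phi .$$
(The first entry of $\vec s$ is the usual series $\sum_{i\in\bbZ}x^{q^{-ni}}t^i$, with $x=\lim x_{j+1}^{q^{nj}}$.) The matrix $\Pi$ is the product of the factors $1+\Phi_0^{-j-1}(\Phi-\Phi_0)^{(j)}\Phi_0^j$. Since $\Phi_0^n$ is a scalar, these tend to $1$ uniformly on the product of $Z$ with any closed annulus. Hence $\Pi$ is analytic on $Z\times\{0<|t|<1\}$.

Let $A_\infty$ be the union of a tower of connected Galois \'etale $A$-algebras trivializing the Tate module. The $k$-th tensor power of the map $(x_i)\mapsto\vec g$ sends an integral generator of $\bbL$ to a non-zero vector $(g_i)$ with entries in $A_\infty[[t]]$, all coefficients having norm $\le1$. The Galois group multiplies this vector by elements of $\mathbb F_q[[t]]^\times$. Let $g_1$ be an entry of least order in $t$, and $c$ its leading coefficient. Then $c^{q-1}\in A$, and we may assume that $c$ is invertible. The vector $(g_i/g_1)$ then has entries in $A[[t]]$ and converges for $|t|\le\delta$, if $\delta<\min|c|$. Therefore
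$$w=\Pi^{\otimes k}(g_i/g_1)$$
is analytic on $Z\times\{0<|t|\le\delta\}$. For each $z$, the vector $w(z)$ is non-zero and proportional to a generator $\vec s_z$ of $\bbL_z$. As $\vec s_z^{\,(n)}=t^k\vec s_z$, we get $w\wedge w^{(nj)}=0$ for every $j$, for small $|t|$.

Expand $w$ as a power series at the origin $0$ of $Z$, with coefficients in the domain of germs of analytic functions on small punctured discs. Up to terms of degree $\ge q^{nj}$, the series $w^{(nj)}$ equals $w(0)^{(nj)}$, which is non-zero and proportional to $w(0)$. So $w\wedge w(0)$ has no terms of degree less than $q^{nj}$, for any $j$. Thus $w\wedge w(0)=0$. This gives $\vec s_z\wedge\vec s_0=0$, and hence $\cL_z=\cL_0$, for all $z$.
\end{proof}

\begin{thm}\label{fixed}
Put $V^{a,b}=V^{\otimes a}\otimes(V^*)^{\otimes b}$. Every $\Ga$-stable line in $V^{a,b}$ is fixed pointwise, and
$$(V^{a,b})^\Ga=\bigcap_{z\in Z}V_z^{a,b}.$$
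In particular $\Ga\sub SL(V)$.
\end{thm}

\begin{proof}
Let first $b=0$. The intersection is fixed by $\Ga$, by \ref{locus}(iii). Conversely, let $\bbL\sub\bbV^{\otimes a}$ correspond to a stable line. It suffices to show that $\bbL_z$ is independent of $z\in Z$. Any two irreducible components of $Z$ are joined by a finite chain of components, cf.\ \cite{Co}, sec.\ 2, so we may assume that $Z$ is irreducible. Apply \ref{local} near a smooth point. We find $\tau$ with $\bbL_z=F\tau$ on a non-empty open subset. By \ref{locus}(i) and irreducibility, $f(Z)\sub Y_\tau$. By \ref{locus}(iii), $\tau$ spans a constant local subsystem over $Z$. It agrees with $\bbL$ at one point, hence everywhere.

In particular a generator of $\wed^nV$ is fixed by $\Ga$ and generates every $\wed^nV_z$. Contraction with it is an embedding $N^*\to N^{\otimes(n-1)}$, compatible with all the $F$-forms and with $\Ga$. This reduces the general case to $b=0$.
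\end{proof}

\begin{cor}\label{rankone}
Let $H$ be the Zariski closure of $\Ga$ in the $F$-group $SL(V)$, and assume that $f$ is not constant.

(i) $H$ is smooth and connected.

(ii) $\Lie(H)\otimes_FC$ contains an operator $\theta$ with image $Ce$.

(iii) The polar form of a $\Ga$-invariant quadratic form on $V$ is zero.
\end{cor}

\begin{proof}
The group $H$ is smooth because its rational points are dense. By Chevalley's construction it is the scheme-theoretic stabilizer of a subspace of the space of functions of bounded degree on $SL(V)$. The latter is a quotient of a finite sum of tensor powers of $V$. Taking the preimage and then the top exterior power, we write $H$ as the stabilizer of a line in such a sum. By \ref{fixed}, the components of a generator of this line are fixed by $\Ga$. Hence $H$ is the scheme-theoretic fixer of the set $\Sigma=\bigcup_k\bigcap_{z\in Z}V_z^{\otimes k}$.

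It follows that $H$ does not change when we shrink $\Ga$, which proves (i). The set $\bigcap_{\tau\in\Sigma}Y_\tau$ contains $f(Z)$. As $Z$ is connected and $f$ is not constant, $f(z_0)$ is not isolated in it. So (ii) follows from \ref{locus}(ii).

For (iii) let $\beta$ be the polar form, and write $\theta(v)=\lambda(v)e$. Invariance under $H$ gives $\lambda(v)\beta(v,e)=0$ for all $v\in V\otimes C$. As $\lambda\ne0$, we get $e\in{\rm rad}(\beta)\otimes C$. By \ref{change}(ii), ${\rm rad}(\beta)=V$.
\end{proof}

\section{The monodromy group}

In this section $f$ is not constant, and $\La\sub\bbP$ is the linear span of $f(Z)$.

\begin{para}\label{group}
We define a group $G_\La\sub SL(V)$ in terms of $\La$ and the base point alone. Put
$$U=\bigcap_{z\in\La}V_z,\qquad\bar\cE=\cE/(U\otimes\cO),\qquad\bar V_z=V_z/U .$$
By \ref{change}, $\bar\cE$ is stable of degree one and $\La\sub\bbP(\bar\cE)$. Note that $\bigcap_{z\in\La}\bar V_z=0$.

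Let $E$ be the algebra of endomorphisms of $\bar\cE$ which preserve $\bar\cV_z$ for all $z\in\La$. As $\La$ is linear, an element $d\in E$ acts on all these quotient lines $\bar\cE/\bar\cV_z$ by one scalar $\iota(d)$. Since $\End(\bar\cE)$ is a division algebra, $\iota$ is injective, and $E$ is a finite field extension of $F$. Put
$$r=\dim_E\bar V,\qquad\Omega=\bigcap_{z\in\La}\wed^2_E\bar V_z .$$
We have $r\ge2$ by \ref{change}(iii). Let $S\sub SL_E(\bar V)$ be the $E$-subgroup which fixes $\Omega$ pointwise.

The field $E$ need not act on $V$, so we construct an $E$-vector space $\tilde V$ above $V$. Let $\cE'\sub\Hom_F(E,\cE)$ be the sheaf of those maps whose composite with $\cE\to\bar\cE$ is $E$-linear. It carries an action of $E$, and is an extension of $\bar\cE$ by the trivial bundle $\Hom_F(E,U)\otimes\cO$. So it has degree one and no negative slope. Its part $\tilde\cE$ of positive slope is therefore stable of degree one, and is preserved by $E$. Evaluation at $1$ gives maps $\tilde\cE\to\cE\to\bar\cE$. The composite is $E$-linear, and it is non-zero because $\Hom(\tilde\cE,\cO)=0$. By \ref{change}(i) we obtain surjections of local systems on $\La$ with constant kernels. Let
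$$\tilde V\longrightarrow V\longrightarrow\bar V$$
be their fibres at the base point, and $\tilde U=\ker(\tilde V\to\bar V)$. If $E=F$, then $\tilde V=V$.

Define $G_\La$ as the group of $E$-linear automorphisms of $\tilde V$ which are the identity on $\tilde U$ and induce an element of $S(E)$ on $\bar V$. Thus
$$G_\La\simeq\Hom_E(\bar V,\tilde U)\rtimes S(E).$$
The kernel of $\tilde V\to V$ lies in $\tilde U$, so $G_\La$ acts on $V$. Being a kernel of evaluation at $1$, it contains no non-zero $E$-subspace. Hence the linear map $\Hom_E(\bar V,\tilde V)\to\Hom_F(\bar V,V)$ is injective. Applying it to $g-1$, we see that $G_\La\to GL(V)$ is a closed embedding.
\end{para}

Let $\bar\Ga$ be the image of $\Ga$ in $GL_E(\bar V)$. The argument for (iii) below is a form of the classical determination of irreducible Lie algebras containing an operator of rank one.

\begin{prop}\label{closure}
(i) $V^\Ga=U$, and every proper $\Ga$-stable subspace of $V$ lies in $U$.

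(ii) $\End_\Ga(\bar V)=E$.

(iii) $\bar\Ga$ is a Zariski dense subgroup of $S$. Either $S=SL_r$, or $S=Sp_r$ with $r\ge4$ and $\La$ is a line.

(iv) $\Ga\sub G_\La$.
\end{prop}

\begin{proof}
(i) The first claim follows from \ref{fixed} and (\ref{linear}). Let $W$ be a proper stable subspace, and $W_z$ the fibres of the associated local subsystem. By \ref{fixed} and \ref{locus}(iii), the top exterior power of $W_z$ is independent of $z$. So the sheaves $W_z\otimes\cO$ have the same generic fibre. They are subbundles of $\cE$ by \ref{change}(ii), hence equal. Thus $W\sub\bigcap_{z\in Z}V_z=U$.

(ii) By \ref{fixed} for $\bar\cE$, the algebra $\End_\Ga(\bar V)$ consists of the endomorphisms $d$ of the generic fibre of $\bar\cE$ which preserve $\bar\cV_z$ for all $z\in Z$. It contains $E$. Conversely, two distinct sheaves $\bar\cV_z$ generate $\bar\cE$, so such a $d$ is an endomorphism of $\bar\cE$. The hyperplanes which it preserves form a finite disjoint union of linear subspaces. One of these contains $f(Z)$, and therefore $\La$. So $d\in E$.

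(iii) By \ref{change}(iii) we may work over $E$, with the bundle on $X_E$ whose direct image is $\bar\cE$. By (i) and (ii), $\bar V$ is absolutely irreducible over $E$. The Zariski closure $H\sub SL_E(\bar V)$ of $\bar\Ga$ is connected by \ref{rankone}, hence semisimple.

Extend scalars to $C$. The operators of rank one form a closed $H$-stable subset of the projective space of $\Lie(H)$, which is non-empty by \ref{rankone}. A Borel subgroup fixes a point $v\otimes v^*$ of it. Then $v$ and $v^*$ are highest weight vectors of $\bar V$ and its dual, of non-zero weights $\lambda$ and $\lambda^*$. So $\lambda+\lambda^*$ is a dominant root, that is, the highest root or the highest short root of a simple factor. By the tables in \cite{Bou}, such a root is a fundamental weight, except for $\omega_1+\omega_\ell$ in type $A_\ell$ and $2\omega_1$ in type $C_\ell$. Hence $\bar V$ is the standard representation, or its dual, of a factor of type $A$ or $C$, and the other factors act trivially. Thus $H=SL_r$ or $H=Sp_r$. In the second case the invariant form is unique up to a scalar, so it can be defined over $E$.

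By \ref{fixed} and (\ref{linear}), $\Omega=(\wed^2_E\bar V)^H$. In both cases this gives $H=S$. The last claim follows from \ref{exceptional}(c).

(iv) The monodromy acts $E$-linearly on $\tilde V$, trivially on $\tilde U$, and through $S(E)$ on $\bar V$.
\end{proof}

For the unipotent radical we need a lemma from group theory.

\begin{lem}\label{cocycle}
Let $W$ be an $F$-vector space of dimension $r\ge2$, and let $\Delta$ be an open subgroup of $SL(W)$ or of $Sp(W)$. Let $0\to F\to W'\to W\to0$ be an extension of representations of $\Delta$, with trivial action on $F$. After passing to a smaller open subgroup, either the extension splits, or $F$ has characteristic two and $W'$ carries an invariant $\Fsq$-quadratic form with non-zero polar form.
\end{lem}

\begin{proof}
All group elements below are taken close to $1$. Let $T$ be the diagonal torus, and $v_i$ the standard basis, with weights $\epsilon_i$. Choose $t_0\in T\cap\Delta$ without eigenvalue $1$ on $W$. Then $(t_0-1)W'$ is a complement to $F$ which is stable under $T\cap\Delta$. With this complement the action reads $g(v,y)=(gv,\,y+c(g)(v))$, where $c(g)\in W^*$ and
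$$c(gh)=c(g)\circ h+c(h),\qquad c|_{T\cap\Delta}=0 .$$
The zeros of $c$ form a subgroup. If $c$ vanishes near $1$ on all root groups, it vanishes near $1$ on the big cell, and the extension splits. For a root group $u_\alpha$, conjugation by $t\in T$ gives
\begin{equation}\label{weight}
c\bigl(u_\alpha(\alpha(t)x)\bigr)(v_i)=\epsilon_i(t)^{-1}\,c(u_\alpha(x))(v_i).
\end{equation}
If $\alpha$ and $\epsilon_i$ are linearly independent, we can take $\alpha(t)=1\ne\epsilon_i(t)$, so $c(u_\alpha(x))(v_i)=0$. This settles $SL_r$ for $r\ge3$, and the short roots of $Sp_r$.

It remains to treat the long roots of $Sp_r$, including $r=2$. Index the basis by $\pm1,\dots,\pm r/2$, with $\epsilon_{-i}=-\epsilon_i$. Let $u_i(x)$ map $v_{-i}$ to $v_{-i}+xv_i$ and fix the other basis vectors. Put $\psi_i(x)=c(u_i(x))(v_i)$ and $\phi_i(x)=c(u_i(x))(v_{-i})$. Then
$$\phi_i(x+x')=\phi_i(x)+\phi_i(x')+x'\psi_i(x).$$
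By symmetry $\psi_i$ is linear. By (\ref{weight}), $\psi_i(a^2x)=a^{-1}\psi_i(x)$ for $a$ near $1$, so $\psi_i=0$. Hence $\phi_i$ is additive, and (\ref{weight}) with $\epsilon_i(t)=1+b$ gives
$$\phi_i\bigl((2b+b^2)x\bigr)=b\,\phi_i(x)$$
for small $b$. The right side is additive in $b$, so $\phi_i(2bb'x)=0$. If the characteristic is not two, $\phi_i$ vanishes near $0$ and we are done.

Let the characteristic be two. For $x\in F$ put $\phi(x)=b^{-1}\phi_1(b^2x)$, with $b\ne0$ sufficiently small. This does not depend on $b$. The map $\phi$ is additive, extends $\phi_1$, and satisfies $\phi(a^2x)=a\phi(x)$ for all $a\in F$. Let $Q(\sum y_iv_i)=\sum_{i>0}y_iy_{-i}$. For symplectic $g$, the function $Q(gv)+Q(v)$ is additive in $v$ and homogeneous of degree two. Therefore
$$c'(g)(v)=c(g)(v)+\phi\bigl(Q(gv)+Q(v)\bigr)$$
is again a cocycle with values in $W^*$ which vanishes on $T\cap\Delta$. Everything above applies to $c'$, and $\phi'_1=0$. So $c'$ vanishes on the short root groups and on $u_1$.

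For $i\ne\pm1$, conjugate $u_1(x)$ by the short root element which maps $v_1$ to $v_1+bv_i$. The result is the product of $u_1(x)$, $u_i(b^2x)$ and a short root element. So $c'$ vanishes on $u_i$ near $1$. For $i=-1$, apply $c'$ to the relation $u_{-1}(y)u_1(x)=u_1(x')\,t\,u_{-1}(y')$ in $SL_2$, and evaluate at $v_{-1}$. This gives $x\phi'_{-1}(y)=0$. Hence $c'=0$ near $1$.

This means that the function $y+\phi(Q(v))$ on $W'$ is invariant. If $\phi=0$, the extension splits. Otherwise $x\mapsto\phi(x)^2$ is a non-zero $\Fsq$-linear map $F\to\Fsq$, and $y^2+\phi(Q(v))^2$ is a quadratic form as required.
\end{proof}

\begin{thm}\label{open}
The monodromy group $\Ga$ is an open subgroup of $G_\La$.
\end{thm}

\begin{proof}
By shrinking we make $\Ga$ compact. By \ref{change} we may replace $F$ by $E$, and $\cE$ by the bundle on $X_E$ with direct image $\tilde\cE$. This replaces $U\sub V$ by $\tilde U\sub\tilde V$, and leaves $\bar V$, $E$, $S$ and $G_\La$ unchanged. So we assume $E=F$.

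\smallskip

{\it Step 1: $\bar\Ga$ is open in $S(F)$.} The image $\Delta$ of $\bar\Ga$ in the absolutely simple adjoint group $S^{ad}$ is compact and Zariski dense. For such a subgroup, \cite{P}, Thm.\ 0.2, provides a closed subfield $F_0$ with $[F:F_0]<\infty$, an absolutely simple adjoint group $S_0$ over $F_0$, and an isogeny $\varphi:S_0\times_{F_0}F\to S^{ad}$ with non-zero derivative, having two properties. First, $\Delta\sub\varphi(S_0(F_0))$. Second, the closure of $[\Delta,\Delta]$ is the image of an open subgroup of $S_0^{sc}(F_0)$. As the centre of $S$ is finite, it suffices to show that $\varphi$ is an isomorphism and that $F_0=F$.

Suppose that $\varphi$ is not an isomorphism. By the classification of isogenies, cf.\ \cite{P}, sec.\ 1, the characteristic is two, $S=Sp_r$ with $r\ge4$, and $\varphi$ is the special isogeny from type $B$ to type $C$. Its source is then $SO(Q)$, for a quadratic space $(W,Q)$ of dimension $r+1$ whose polar form has a one-dimensional radical $W^\perp$ with $Q(W^\perp)\ne0$, cf.\ \cite{KMRT}, sec.\ 26. Since isomorphisms of projective symplectic groups come from similitudes, $\varphi$ is induced by an identification $W/W^\perp=\bar V$. The centre of $S(F)$ is trivial, so $\bar\Ga$ lies in the image of $SO(Q)(F)$. Choose an $\Fsq$-linear surjection $\ell:F\to\Fsq$ with kernel $Q(W^\perp)$. Then $\ell\circ Q$ descends to a $\bar\Ga$-invariant $\Fsq$-quadratic form on $\bar V$ with non-zero polar form. This contradicts \ref{rankone}(iii), which applies to $\bar V$ over $\Fsq$ by \ref{change}(iii).

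So $\varphi$ is an isomorphism, and $\mathfrak s_0=\Lie(S_0)$ is a $\bar\Ga$-stable $F_0$-form of $\Lie(S^{ad})$. Apply \ref{rankone}(ii) to $\bar V$ over $F_0$. The Zariski closure of $\bar\Ga$ over $F_0$ lies in ${\rm Res}_{F/F_0}S$ and stabilizes $\mathfrak s_0$. With $A=F\otimes_{F_0}C$ we obtain an element $\theta\in\Lie(S)\otimes_FA$ which has rank one over $C$ on $\bar V\otimes_FA$, and such that ${\rm ad}\,\theta$ preserves $\mathfrak s_0\otimes_{F_0}C$. So the matrix of ${\rm ad}\,\theta$ in a basis of $\mathfrak s_0$ has entries in $C\sub A$. The image of $\theta$ is an $A$-module of dimension one, so $\theta$ is annihilated by an ideal of codimension one in $A$. If $F_0\ne F$, this ideal is non-zero, and therefore ${\rm ad}\,\theta=0$. Then $\theta$ lies in the Lie algebra of the centre. It is a scalar in $A$, and its rank over $C$ is divisible by $r\ge2$. This contradiction shows that $F_0=F$.

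\smallskip

{\it Step 2: $\Ga_u=\Ga\cap\Hom(\bar V,U)$ is open in $\Hom(\bar V,U)$.} By conjugation, $\Ga_u$ is a right module over the subring $R\sub\End(\bar V)$ generated by $\bar\Ga$. The group $S(F)$ is generated by one-parameter groups of transvections $1+x\eta$, and acts absolutely irreducibly. So the non-empty products of the operators $\eta$ span a non-zero ideal of $\End(\bar V)$, hence all of it. By Step 1, $R$ contains all small multiples of each such product. Thus $R$ is open in $\End(\bar V)$. It follows that $\Ga_u$ is open in $\Hom(\bar V,U_1)$, where $U_1\sub U$ is the sum of the images of its elements.

Suppose that $U_1\ne U$, and choose a hyperplane $U_2\sub U$ containing $U_1$. Then $\Ga$ acts on $V/U_2$ through $\bar\Ga$, and \ref{cocycle} applies to this extension of $\bar V$ by $F$. Shrink $\Ga$ accordingly. A splitting would give a proper stable subspace of $V$ which is not contained in $U$, contrary to \ref{closure}(i). A quadratic form would contradict \ref{rankone}(iii), applied to $V/U_2$ over $\Fsq$. So $U_1=U$.

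\smallskip

By the two steps, $\Ga$ has finite index in any compact open subgroup of $G_\La$ which contains it. As it is closed, it is open.
\end{proof}

\section{Geometrically connected components}

We choose the basis of $V$ to come from a point of $\varprojlim M_m$. Put $Z_m=Z\times_\bbP M_m$ and $G^0=\{g\in GL_n(F)\mid\det g\in\fro^\times\}$. By \ref{period} and (\ref{cosets}),
\begin{equation}\label{cosets0}
\pi_0(Z_m)=\Ga\backslash G^0/K_m ,
\end{equation}
equivariantly for the right action of $GL_n(\fro)$.

\begin{thm}\label{equal}
Let $f$ be non-constant and let $\La$ be the span of $f(Z)$. Then either $\bar\Ga$ is compact, or $\Ga=G_\La$. The second alternative holds if every bounded analytic function on $Z$ is constant, in particular if $Z$ is proper or is an algebraic variety. In that case
$$\pi_0(Z_m)=G_\La\backslash G^0/K_m\qquad\mbox{for all }m\ge0 .$$
\end{thm}

\begin{proof}
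The group $\bar\Ga$ is open in $S(E)$ by \ref{open}. By a theorem of Tits, cf.\ \cite{Pr}, every proper open subgroup of $SL_r(E)$ or $Sp_r(E)$ is compact. If $\bar\Ga=S(E)$, the open subgroup $\Ga\cap\Hom_E(\bar V,\tilde U)$ is a module over the ring generated by $S(E)$. As in Step 2 above, this ring is $\End_E(\bar V)$. So the subgroup is an open $E$-subspace, hence everything, and $\Ga=G_\La$.

If $\bar\Ga$ is compact, it fixes a lattice in $\bar V$. Then $f:Z\to\bbP(\bar\cE)$ lifts to the space of lattices, a disjoint union of open polydiscs. One of the coordinates of the lift is a non-constant bounded function.

On a connected proper space all analytic functions are constant. On a connected algebraic variety any two points are joined by a chain of curves. A bounded function on the normalization of a curve extends to its smooth compactification, and so is constant.
\end{proof}

\begin{thm}\label{criterion}
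Let $Z$ be a connected analytic space and $f:Z\to\bbP$ any morphism. The following are equivalent.

(i) The map $\pi_0(Z_m)\to\pi_0(M_m)$ is bijective for all $m\ge0$.

(ii) $Z_0$ has only finitely many connected components.

(iii) $\Ga=SL_n(F)$.

(iv) No translate $d\circ f$ with $d\in D^\times$ lifts to $M_0$, and $f(Z)$ is contained in no exceptional subspace.

If they hold, then $\pi_0(Z_m)\simeq(\fro/\varpi^m)^\times$, with $GL_n(\fro)$ acting through the determinant. They hold whenever $Z$ is algebraic or proper and $f(Z)$ lies in no hyperplane.
\end{thm}

\begin{proof}
A translate of $f$ lifts to $M_0$ if and only if $f$ lifts to $\bbP_{K_0}$. This means that $\Ga$ fixes a lattice, that is, that $\Ga$ is compact.

Assume (iv). Then $f$ is not constant. Avoiding the subspaces (a), (b) and (c) of \ref{exceptional} gives in turn $U=0$, $E=F$ and, by \ref{closure}(iii), $S=SL_n$. So $G_\La=SL_n(F)$ and $\bar\Ga=\Ga$, and (iii) follows from \ref{equal}. The exceptional subspaces are proper, so \ref{equal} also gives the last sentence of the theorem. In particular (iii) holds for $Z=\bbP$.

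Assume (iii). By (\ref{cosets0}), for $Z$ and for $\bbP$, the determinant identifies both $\pi_0(Z_m)$ and $\pi_0(M_m)$ with $(\fro/\varpi^m)^\times$. This proves (i) and the statement on the group action. Clearly (i) implies (ii).

Assume (ii). Then $\Ga$ has finitely many orbits on $G^0/K_0=SL_n(F)/SL_n(\fro)$, so it is cocompact in $SL_n(F)$. In particular it is not compact. Moreover, a tensor fixed by $\Ga$ has a bounded $SL_n(F)$-orbit. It is then fixed by all root groups, which move it polynomially, and hence by $SL_n(F)$. If $f(Z)$ lay in an exceptional subspace, then by \ref{fixed} the group $\Ga$ would fix a non-zero vector, a non-scalar endomorphism, or a non-zero element of $\wed^2V$ with $n\ge4$. None of these is fixed by $SL_n(F)$. So (iv) holds.
\end{proof}

For families inside the deformation space itself we obtain the exact rate of growth of the number of components.

\begin{cor}\label{count}
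Let $Z$ be connected and let $Z\to M_0$ be a non-constant morphism. Let $E$, $r$, $\tilde U$ and $S$ belong to the span of its image in $\bbP$, and put $\delta=[E:F](r\dim_E\tilde U+\dim S)$. There is a rational number $c>0$ such that
$$\#\,\pi_0(Z\times_{M_0}M_m)=c\,q^{(n^2-\delta)m}\qquad\mbox{for all large }m .$$
If the image lies in no exceptional subspace, then $\Ga$ is open in $SL_n(\fro)$, and this number is $[SL_n(\fro):\Ga]\,(q-1)q^{m-1}$.
\end{cor}

\begin{proof}
Take the basis of $V$ from the Tate module at $z_0$, so that $\Ga\sub K_0$. The components correspond to $\Ga\backslash K_0/K_m$. By \ref{open} and \ref{group}, $\Ga$ is a compact $F$-analytic submanifold of $GL_n(F)$ of dimension $\delta$. By the implicit function theorem, $(\Ga\cap K_m)/(\Ga\cap K_{m+1})$ has $q^\delta$ elements for large $m$. This gives the formula. In the last case $G_\La=SL_n(F)$, so $\Ga$ contains $K_m\cap SL_n(F)$ for large $m$.
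\end{proof}

\begin{para}\label{examples}
We end with examples. If $U\sub V$ has codimension at least two and $\La=\bbP(\cE/(U\otimes\cO))$, the monodromy of $\La$ on $V/U$ is $SL(V/U)$ by \ref{criterion}. Hence $G_\La=\Hom(V/U,U)\rtimes SL(V/U)$. Likewise, if $E\sub D$ is a field of degree $n/r$ with $r\ge2$, the subspace $\bbP(\cF)$ of \ref{change}(iii) has the group $SL_r(E)$.

Now let $n\ge4$ be even. In the standard coordinates $D$ acts on $\bbP$ by matrices which are algebraic over $F$. So a point $z_0$ whose coordinates are linearly independent over the algebraic closure of $F$ in $C$ is fixed by no element of $D\setminus F$. Let $\omega\in\wed^2V_{z_0}$ be non-degenerate, and let $Z$ be the line $\La_\omega$. Its monodromy fixes $\omega$, so $V$ is self-dual. By \ref{closure}(i), the only simple quotient of $V$ is $\bar V$, which is not trivial. Hence $U=0$. Then $E=F$ by the choice of $z_0$, and \ref{equal} gives $\Ga=Sp_n(F)$.

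Finally, let $\La$ be any linear subspace of positive dimension, and let $\Delta$ be a compact open subgroup of $G_\La$. Let $K$ be the product of $\Delta$ with a small principal congruence subgroup of a $\Delta$-stable lattice. Then $G_\La\cap K=\Delta$. By \ref{monodromy} and \ref{equal}, a component of $\La\times_\bbP\bbP_K$ has span $\La$ and monodromy group $\Delta$. Thus the compact monodromy groups of non-constant families are exactly the compact open subgroups of the groups $G_\La$.
\end{para}

\end{document}
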